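\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\HH{\mathbb H}
\def\G{\Gamma}\def\al{\alpha}\def\ve{\varepsilon}
\def\tG{\tilde G}\def\hG{\hat G}\def\tL{\tilde L}\def\hL{\hat L}
\def\cF{\mathcal F}\def\cT{\mathcal T}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Polyhedral Fundamental Domains for Lorentz Space Forms]{Polyhedral Fundamental Domains for Lorentz Space Forms of Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tG$ be the simply connected anti-de Sitter space of dimension $n\ge3$; for $n=3$ this is $\widetilde{\mathrm{SU}}(1,1)$. We extend the construction of polyhedral fundamental domains due to Fischer and Pratoussevitch to all properly discontinuous groups of isometries of $\tG$. For every co-compact group, standard or not, the domain can be taken to be the projection of one compact polyhedron in one prescribed tangent space. For $n=3$ we show that a group of finite level has a finite-sided polyhedral fundamental domain if and only if it is finitely generated and none of its elements is parabolic in one factor and elliptic of infinite order in the other.
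\end{abstract}

\maketitle

\section{Introduction}

A discrete group of hyperbolic isometries has a polyhedral fundamental domain, its Dirichlet region. On a Lorentz manifold there is no distance to minimise, and substitutes with totally geodesic faces have been described only for special groups. We give a construction which applies to every properly discontinuous group $\G$ of isometries of the simply connected anti-de Sitter space $\tG$ of dimension $n\ge3$.

Our starting point is a theorem of A.~Pratoussevitch \cite{P2} on $\tG=\widetilde{\mathrm{SU}}(1,1)$, which extends work of Th.~Fischer \cite{Fi} and the papers \cite{BPR,P1}. It concerns products $\G_1\times\G_2$ of discrete subgroups of finite level $k$, acting by left and right multiplication. The group $\G_2$ is cyclic, and the two groups must have a common elliptic fixed point in the disc whose orders satisfy $\operatorname{lcm}(p_1,p_2)>k$. A union of intersections of half-spaces tangent to $\tG$ then forms an invariant polytope $P$. One face of $P$ projects onto a fundamental domain, which is a finite polyhedron in the co-compact case. Two infinite series of these domains were computed by N.~Bin Turki and Pratoussevitch \cite{BTP}.

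All these space forms are standard in the sense of R.~Kulkarni and F.~Raymond \cite{KR}. It is suggested in \cite{P2} that the description might extend to the non-standard ones, such as those of W.~Goldman \cite{Go} and F.~Salein \cite{Sa}. We show that it does, and we prove the following.
\begin{itemize}
\item A polytope $P$ exists for every $\G$, if several orbits of faces are allowed (Theorem~A).
\item If $\G$ is co-compact, then one orbit of faces suffices, and the point of tangency can be prescribed. There is no further hypothesis, and $n$ is arbitrary (Theorem~B).
\item If $n=3$ and $\G$ has finite level, then a finite polyhedral fundamental domain of any kind exists exactly when Condition~(F) below holds. In that case our construction gives one (Theorem~C).
\item For finitely generated groups of finite level in dimension three, one orbit of faces suffices outside two classes of groups of infinite covolume. Both classes contain counterexamples (Theorem~D and Section~\ref{examples}).
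\end{itemize}

\noindent{\bf Condition (F):} The group $\G$ is finitely generated and contains no \emph{irrational screw}. By this we mean an isometry $a\mapsto g_1ag_2^{-1}$ such that, in $\PSL(2,\R)$, one of $g_1,g_2$ is parabolic and the other is elliptic of infinite order.

\medskip
Other fundamental domains are known. F.~Kassel and T.~Kobayashi \cite{KK} minimise a pseudo-distance along orbits, which in general gives curved walls. J.~Danciger, F.~Gu\'eritaud and Kassel \cite{DGK} study domains for free groups bounded by disjoint crooked planes. They show that such domains force convex co-compactness and do not always exist.

The form of $P$ is taken from \cite{Fi,BPR,P1,P2}. Theorems C and D rely on the description of proper actions by contracting maps \cite{Ka,GK}. Deducing finiteness of a polyhedron from a classification of limit points goes back to A.~Beardon and B.~Maskit \cite{BM}; for finite-sided domains of Anosov groups see \cite{DR}. As in \cite{P2}, our polyhedra are not asserted to be convex or connected.

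Section~\ref{prelim} fixes the models. Section~\ref{elements} introduces the prisms and the polytope $P$. The four theorems are stated and proved in Section~\ref{results}, and Section~\ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

Let $V=\R^{n-1}\times\C$ carry the form $\<(z,w),(z',w')\>=z\cdot z'-\operatorname{Re}(w\bar w')$, and let $G$ be the quadric $\<a,a\>=-1$. Put
$$\hL=\{(z,\al,r)\in\R^{n-1}\times\R\times\R_+ : |z|\le r\},$$
and let $\tL$ and $\tG$ be the subsets $|z|<r$ and $r^2-|z|^2=1$. The map $a\mapsto\bar a=(z,re^{i\al})$ restricts to the universal covering $\tG\to G$. Functions on $V$ are evaluated on $\hL$ through this map. We call $\al$ the \emph{argument} and write $e=(0,0,1)$.

The isometries of $\tG$ are the lifts of the elements of $\mathrm O(V)$. They act on $\hL$ and on $\hG=\hL/\R_+$. The lifts of $\pm1$ form a normal subgroup $Z$, generated by $\zeta(z,\al,r)=(-z,\al+\pi,r)$. Isometries preserving the time orientation commute with $\zeta$. Throughout, $\G$ is a group of isometries acting properly discontinuously on $\tG$. It has \emph{finite level} if $\G_Z=\G\cap Z$ is non-trivial. In that case $\hG/\G_Z$ is compact, and $\G/\G_Z$ acts properly discontinuously on $G/\{\pm1\}$.

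The coordinates $\omega=(z,\sqrt{r^2-|z|^2})/r$ and $\al$ identify $\hG$ with the product of a closed hemisphere and $\R$. The points over the equator are called \emph{ideal}. The others form $\tG$, whose metric is conformal to $d\omega^2-d\al^2$. The closure of the causal order is therefore
$$a\le a'\iff \al(a')-\al(a)\ge\angle(\omega(a),\omega(a')).$$
Isometries preserving the time orientation preserve this order on $\hG$.

A \emph{hyperplane} of $\tG$ is a component of the zero set of a non-zero linear form; it is totally geodesic. A \emph{polyhedron} is a set which is the closure of its interior and whose boundary lies locally in finitely many hyperplanes. It is \emph{finite} if its whole boundary lies in finitely many hyperplanes. It is a \emph{fundamental domain} if its translates cover $\tG$, have disjoint interiors and form a locally finite family.

\medskip
For the rest of this section let $n=3$. We identify $(z,w)\in\C^2$ with the real linear map $v\mapsto wv+z\bar v$ of $\C=\R^2$. Then $\<a,a\>=-\det a$ and $G=\mathrm{SL}(2,\R)$. The rows of $a$, read as complex numbers, are $x=\bar w+z$ and $y=i(\bar w-z)$. Ideal points correspond to matrices of rank one. The group $\mathrm O(V)$ consists of the maps $a\mapsto g_1ag_2^{-1}$ with $\det g_1=\det g_2=\pm1$ and their products with the inversion of $G$.

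We view the hyperbolic plane $\HH$ as the set of Euclidean norms $|\cdot|_p$ on $\R^2$ with unit disc of area $\pi$, where $|v|_{gp}=|g^{-1}v|_p$. The standard norm is $o$, and the ideal boundary is $\R P^1$. We scale the metric so that $d(p,p')=\log\max_v|v|_p/|v|_{p'}$, and we write $|g|=d(o,go)$. The operator norms $\|a\|_{p,q}=\max_v|av|_p/|v|_q$ satisfy
\begin{equation}\label{norms}
\|g_1ag_2^{-1}\|_{g_1p,g_2q}=\|a\|_{p,q},\qquad \|a\|_{p,q}\ge e^{-d(q,q')}\|a\|_{p,q'}.
\end{equation}

We use the following theorem (\cite{KR}, \cite{Ka}, \cite[Theorem 1.8]{GK}; see \cite[\S2.2]{DGK}). \emph{Let a finitely generated torsion-free subgroup of $\PSL(2,\R)^2$ act properly discontinuously on $\PSL(2,\R)$. Then, up to exchanging the factors, its first projection $j$ is injective with discrete image, and there is a $C$-Lipschitz map $f:\HH\to\HH$ with $C<1$ and $f\circ j(\gamma)=\rho(\gamma)\circ f$, where $\rho$ is the second projection.}

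\begin{lem}\label{structure}
Let $\G$ be finitely generated and of finite level, with $\G/\G_Z$ infinite. After conjugation by the inversion if necessary, $\G$ acts on $V$ by $a\mapsto\pm j(\gamma)a\rho(\gamma)^{-1}$ for homomorphisms $j,\rho:\G/\G_Z\to\mathrm{PGL}(2,\R)$ such that:
\begin{enumerate}
\item[(i)] $j$ has finite kernel and discrete image;
\item[(ii)] there is a $(j,\rho)$-equivariant $C$-Lipschitz map $f:\HH\to\HH$ with $C<1$, so that $|\rho(\gamma)|\le C|j(\gamma)|+O(1)$;
\item[(iii)] if $j(\gamma)$ is parabolic, then $\rho(\gamma)$ is elliptic or trivial.
\end{enumerate}
\end{lem}

\begin{proof}
By Selberg's lemma the quoted theorem applies to a normal subgroup $\G'$ of finite index in $\G/\G_Z$. If some element of $\G$ exchanged the factors, conjugation by it would also give $|j(\gamma)|\le C|\rho(\gamma)|+O(1)$ on $\G'$, and $\G'$ would be finite. So $j$ and $\rho$ are defined on the whole group, and (i) holds. For (ii) take the pointwise barycentre of the finitely many maps $\rho(\delta)^{-1}\circ f\circ j(\delta)$, $\delta\in\G$. In non-positive curvature this does not increase the Lipschitz constant. Finally, $|g^m|=\log m+O(1)$ for parabolic $g$, and $|g^m|$ grows linearly for hyperbolic $g$. So (ii) implies (iii).
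\end{proof}

\section{The Elements of the Construction}\label{elements}

Let $n\ge3$. The \emph{slab} $S_g$ of a point $g=(z_g,\al_g,r_g)\in\tG$ is the component of $\{a\in\hL:\<g,a\><0\}$ containing $g$. It is given by
$$|\al-\al_g|<\arccos\frac{z\cdot z_g}{rr_g}.$$
We also regard it as a subset of $\hG$. An ideal point lies outside $S_g$ if and only if it is comparable with $g$ in the causal order.

The slab $S_e$ is $\{|\al|<\pi/2\}$, and $\gamma S_e=S_{\gamma e}$ lies in $\{|\al-\al(\gamma e)|<\pi\}$. If $\gamma$ preserves the time orientation, it commutes with $\zeta$, and hence
\begin{equation}\label{quasi}
|\al(\gamma a)-\al(a)-\al(\gamma e)|\le3\pi/2\qquad\text{for all }a\in\hG.
\end{equation}

Put $c_g=-\<g,\cdot\>$ on $S_g$ and $c_g=0$ elsewhere. Then $c_g(a)$ is continuous in $(g,a)$, and $c_{\gamma g}(\gamma a)=c_g(a)$. Locally $c_g$ is zero or the positive part of a linear form, so it is convex along lifts of affine lines. The tangent space and the half-space used in \cite{P2} are the subsets $E_g=\{c_g=1\}$ and $H_g=\{c_g\le1\}$ of $\tL$.

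For $g\ne g'$ the set
$$W_{g,g'}=\{a\in\tG:c_g(a)=c_{g'}(a)>0\}$$
lies in finitely many hyperplanes. Indeed, it is empty if $\bar g=\bar g'$. Otherwise it lies in the zero set of $\<\bar g-\bar g',\cdot\>$ in $S_g\cap\tG$, which is homeomorphic to a semi-algebraic set.

A subset $T\subset\tG$ is a \emph{ladder} if its slabs cover $\hG$ and only finitely many of its points have argument in any given bounded interval. The function and the \emph{prism}
$$N_T=\max_{t\in T}c_t,\qquad Q_T=\bigcap_{t\in T}H_t=\{a\in\tL:N_T(a)\le1\}$$
then involve locally only finitely many $t$. The function $N_T$ is continuous and positive on $\hL$.

We call $T$ \emph{proper} if $N_T$ has compact sublevel sets in $\tG$. We call it \emph{periodic} if $\G$ has finite level and $\G_ZT=T$. For a periodic ladder, compactness of $\hG/\G_Z$ shows that $N_T$ is comparable to $r$, and so to any norm on $V$.

A non-empty $\G$-invariant set $\cT$ of ladders is \emph{admissible} if, for every compact $K\subset\tG$ and every $R$, only finitely many $T\in\cT$ satisfy $\min_KN_T\le R$.

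\begin{lem}\label{adm}
A finite union of $\G$-orbits of proper or periodic ladders is admissible.
\end{lem}

\begin{proof}
If $\min_KN_{\gamma T}\le R$, then $\gamma^{-1}K$ meets $\{N_T\le R\}\cap\tG$. This set is compact, respectively compact modulo $\G_Z$. So there are finitely many such $\gamma$, respectively finitely many such cosets $\gamma\G_Z$.
\end{proof}

For an admissible set $\cT$ we put
$$\Phi=\min_{T\in\cT}N_T,\qquad P=\bigcup_{T\in\cT}\bigcap_{t\in T}H_t .$$
For $t\in\bigcup\cT$ we define the \emph{face} $F_t=\Cl\Int(E_t\cap\partial P)$, with closure and interior taken in $\partial P$, and the \emph{tile}
$$\cF_t=\Cl\Int\{a\in\tG:\Phi(a)=c_t(a)\}.$$

\begin{prop}\label{tiles}
The radial projection $\partial P\to\tG$ is an equivariant homeomorphism taking $F_t$ to $\cF_t$. The tiles form a locally finite covering of $\tG$ by polyhedra. Moreover $\gamma\cF_t=\cF_{\gamma t}$, and $\cF_t\cap\cF_{t'}\subset W_{t,t'}$ for $t\ne t'$.
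\end{prop}

\begin{proof}
Let $U\subset\tG$ be open and relatively compact. On $U$ the function $\Phi$ is a finite minimum of finite maxima of functions $c_t$, with $t$ in a finite set $I$. Hence $\Phi$ is continuous and positive. It is also invariant and homogeneous. Therefore $\partial P=\{\Phi=1\}$, and $a\mapsto a/\Phi(a)$ inverts the projection.

Remove from $U$ finitely many hyperplanes containing the sets $W_{t,t'}$ with $t,t'\in I$. On each remaining component the closed sets $\{\Phi=c_t\}$, $t\in I$, form a finite partition, so $\Phi$ equals a single $c_t$ there. For $t\in I$ the set $\cF_t\cap U$ is thus the closure in $U$ of a union of components. For $t\notin I$ it is empty, because the sets $W_{t,t'}$ are nowhere dense. The assertions follow.
\end{proof}

The stabiliser $\G_t$ is finite and embeds in $\mathrm O(V)$. Let $C_t\subset V$ be a Dirichlet cone for $\G_t$ with respect to an invariant Euclidean product; thus $C_t=V$ if $\G_t$ is trivial. Letting $t$ run through representatives of the $\G$-orbits in $\bigcup\cT$, we set
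$$\cF(\cT)=\bigcup_t\Cl\Int\{a\in\cF_t:\bar a\in C_t\}.$$

\section{The Main Results}\label{results}

\begin{thmA}
Every properly discontinuous group $\G$ has an admissible set of ladders. For any such set $\cT$, the polyhedron $\cF(\cT)$ is a fundamental domain for $\G$. If $\G$ is co-compact, it is compact and finite.
\end{thmA}

\begin{proof}
Fix a unit vector $z_0$ and let $T=\{(\pm mz_0,m\pi/2,\sqrt{1+m^2}):m\in\Z\}$. For $|\al-m\pi/2|\le\pi/4$ we have $N_T\ge r\sqrt{(1+m^2)/2}$. So $T$ is a proper ladder, and its orbit is admissible. The second assertion follows from Proposition~\ref{tiles}. If $\G K=\tG$ with $K$ compact, then local finiteness shows that $\cF(\cT)$ lies in finitely many translates of $K$.
\end{proof}

It is much less clear that all the points of tangency can be taken from one orbit.

\begin{thmB}
Let $\G$ be co-compact, and let $b$ be any point of $\tG$. Then the orbit $\G b$ contains a proper ladder $T$. All faces of the polytope
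$$P=\bigcup_{\gamma\in\G}\bigcap_{t\in T}H_{\gamma t}$$
are translates of one compact polyhedron $F_b\subset E_b$. If $\G_b$ is trivial, the projection of $F_b$ is a fundamental domain for $\G$. In general the same holds for the sector of $F_b$ cut out by $C_b$.
\end{thmB}

In the proof we may assume that $\G$ preserves the time orientation, since a proper ladder found for a subgroup of index two also serves for $\G$.

\begin{lem}\label{chain}
Let $\G$ be co-compact, and let $\Lambda$ be an invariant, totally ordered set of ideal points. Then $\Lambda$ has no two consecutive elements.
\end{lem}

\begin{proof}
Suppose that $\kappa<\kappa'$ are consecutive, and let $W=\{a\in\hG:\kappa\le a,\ \kappa'\not\le a\}$. For $a\in W$, the point $\kappa$ is the largest element of $\Lambda$ below $a$. So $W$ is invariant under the stabiliser $\G_\kappa$ and disjoint from its other translates. Hence $(W\cap\tG)/\G_\kappa$ has finite volume.

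The region
$$\angle(\omega,\omega(\kappa))<\al-\al(\kappa)<2\pi-\angle(\omega,\omega(\kappa))$$
of $\tG$ is a component of $\{\<\kappa,\cdot\>>0\}$. It has the usual half-space coordinates $(x,y)\in\R^{n-2,1}\times\R_+$, with $y=1/\<\kappa,\cdot\>$ and metric $(dx^2+dy^2)/y^2$. The group $\G_\kappa$ acts on it by maps $(x,y)\mapsto(Ax,cy)$, where $A$ is a similarity of ratio $c$. The map $\tau(x,y)=(x,y/2)$ commutes with this action and multiplies volumes by $2^{n-1}$.

For small $\ve>0$ the ideal point $(\omega(\kappa),\al(\kappa)+\ve)$ is interior to $W$ and lies on the boundary $y=0$ of the half-space. Therefore the $\G_\kappa$-invariant subset
$$W'=\{a:\tau^ma\in W\text{ for all }m\ge0\}$$
of the half-space has interior points. Its quotient has finite positive volume, and $\tau W'\subset W'$. This is impossible.
\end{proof}

\begin{prop}\label{cover}
If $\G$ is co-compact, the slabs of any orbit $\G b$ cover $\hG$.
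\end{prop}

\begin{proof}
Choose a compact $K$ with $\G K=\tG$. By \eqref{quasi}, the argument is unbounded in both directions on every orbit in $\hG$. Infinitely many translates of $K$ meet $\{\al=0\}$, so \eqref{quasi} also shows that every orbit in $\tG$ accumulates at an ideal point.

Suppose that the slabs do not cover. The uncovered set is closed and invariant, so the set $\Xi$ of its ideal points is non-empty. Let $\Omega$ be the closure of $\G b$ in $\hG$. Every point of $\Xi$ is comparable with every point of $\Omega$.

Thus $\Xi\cap\Omega$ is closed, invariant and totally ordered. If it were non-empty, its last point below $b$ and its first point above $b$ would be consecutive, contrary to Lemma~\ref{chain}. So it is empty.

Comparable points with the same argument coincide, and $\al$ is a proper function on $\hG$. Hence $\al(\Xi)$ and $\al(\Omega)$ are disjoint closed subsets of $\R$. Call two points of $\Xi$ equivalent if no point of $\Omega$ lies between them. Here ``between'' has the same meaning for the causal order and for the argument. The classes form a sequence of compact sets $\Xi_m$, $m\in\Z$, which is permuted by $\G$. Every point of $\Xi_m$ is below every point of $\Xi_{m+1}$, and $\al(\Xi_m)\to\pm\infty$ as $m\to\pm\infty$.

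The boundary $\Sigma_m$ of the future of $\Xi_m$ is the graph of the $1$-Lipschitz function
$$\varphi_m(\omega)=\min_{\xi\in\Xi_m}\bigl(\al(\xi)+\angle(\omega,\omega(\xi))\bigr).$$
Take $a_0\in\Sigma_0\cap\tG$ and a point $\xi\in\Xi_0$ realising the minimum at $\omega(a_0)$. The light ray from $\xi$ to $a_0$ lies in $\Sigma_0$. We pass from this ray to a complete line by a limit argument familiar in causality theory.

Choose $a_i\in\tG$ on the ray with $a_i\to\xi$, and $\gamma_i\in\G$ with $\gamma_ia_i\in K$. Only finitely many $\Sigma_m$ meet $K$. Passing to a subsequence, we may assume that the $\gamma_i$ are distinct, that $\gamma_i\Xi_0=\Xi_m$ for a fixed $m$, and that
$$\gamma_i\xi\to\kappa\in\Xi_m,\qquad\gamma_ia_i\to a\in K,\qquad\gamma_ia_0\to\kappa'.$$
The point $\kappa'$ is ideal, because the action on $\tG$ is proper. The points $\kappa\le a\le\kappa'$ lie on the graph of $\varphi_m$, so $\omega(a)$ lies on a shortest arc from $\omega(\kappa)$ to $\omega(\kappa')$. The ends of this arc are on the equator and $\omega(a)$ is not. Hence the ends are antipodal, and $\al(\kappa')=\al(\kappa)+\pi$.

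The Lipschitz condition now forces $\varphi_m=\al(\kappa)+\angle(\cdot,\omega(\kappa))$. Thus $\kappa$ is the least element of $\Xi_m$. The infinite orbit $\G\kappa$ therefore has at most one point in each class. It is totally ordered and has consecutive elements, contrary to Lemma~\ref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N_\infty=\sup_{g\in\G b}c_g$, and keep $K$ as above. By Proposition~\ref{cover} and compactness, there is $\ve>0$ such that $\sup_\gamma c_{\gamma b'}(a)\ge\ve r(a)$ whenever $b'\in K$ and $|\al(a)|\le\pi/2$. Each set $\zeta^{-m}\G b$ is a $\G$-orbit and so meets $K$. Hence $N_\infty\ge\ve r$ on all of $\hL$. By invariance,
$$N_\infty(a)\ge\ve\sup_{\gamma\in\G}r(\gamma a).$$
If the right side were finite, then $\sup_\gamma|\<\gamma a,\cdot\>|$ would be an invariant seminorm on $V$. By co-compactness it would be bounded on $G$. But no non-zero linear form is bounded on $G$. So $N_\infty=\infty$ everywhere.

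By compactness there are now finite sets $T_m\subset\G b$ with $\max_{t\in T_m}c_t\ge(|m|+1)r$ on $\{|\al-m\pi|\le\pi/2\}$. Discard the points whose slabs miss this region. Then $|\al-m\pi|<3\pi/2$ on $T_m$, and $T=\bigcup_mT_m$ is a proper ladder. The remaining assertions follow from Lemma~\ref{adm}, Proposition~\ref{tiles} and Theorem~A.
\end{proof}

For the rest of this section $n=3$ and $\G$ has finite level.

\begin{thmC}
The group $\G$ has a fundamental domain which is a finite polyhedron if and only if it satisfies Condition~{\rm(F)}. If it does, then for every periodic ladder $T_*$ there is an admissible set $\cT$ of ladders contained in $\G T_*$ such that $\cF(\cT)$ is finite.
\end{thmC}

Periodic ladders exist, for instance $\{(0,m\pi/2,1):m\in\Z\}$.

\begin{proof}[Proof that {\rm(F)} is sufficient]
\emph{Step 1: the ladders.} If $\G/\G_Z$ is finite, let $\cT$ be the finite orbit of $T_*$ and go to Step~4. Otherwise take $j,\rho,f$ from Lemma~\ref{structure}. If $j(\G)$ has no parabolic elements, let $\cT$ be the orbit of $T_*$ and go to Step~3.

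In the remaining case choose an invariant family of disjoint horoballs $B_\xi$ at the parabolic fixed points $\xi$ of $j(\G)$. These points form finitely many orbits. Let $\G_\xi$ be the stabiliser of $\xi$. By Lemma~\ref{structure}(iii) and (F), the group $\rho(\G_\xi)$ is finite. Choose fixed points $v_\xi\in\HH$ of these groups equivariantly. Since $\G_\xi$ is co-compact on $\partial B_\xi$, there is a constant $D$ with $d(f(p),v_\xi)\le D$ for all $\xi$ and all $p\in\partial B_\xi$. A shortest segment from $p\in B_{\xi'}$ to $B_\xi$ meets both horocycles, so
\begin{equation}\label{horo}
d(v_{\xi'},v_\xi)\le 2D+d(p,B_\xi)\qquad(p\in B_{\xi'},\ \xi'\ne\xi).
\end{equation}

Fix one $\xi$ in each orbit, and choose coordinates in which $\xi$ is the first axis, $o\in\partial B_\xi$ and $v_\xi=o$. Put $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $p(s,h)=u_s\diag(h,1/h)\,o$. Then $B_\xi=\{h\ge1\}$, and $d(p(s,h),B_\xi)=-\log h$ for $h\le1$. In terms of the rows of $a$,
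\begin{equation}\label{rows}
\max(|x-sy|/h,\ h|y|)\le\|a\|_{p(s,h),o}\le|x-sy|/h+h|y|.
\end{equation}

For $\delta\in\G_\xi$ define $s(\delta)$ by $j(\delta)o=u_{s(\delta)}o$. Then $N_{\delta T_*}$ is comparable to $|x-s(\delta)y|+|y|$, uniformly in $\delta$. Since $\rho(\G_\xi)$ is finite and the level is finite, $\G_\xi$ contains the time-$\sigma$ map $u$ of the lifted flow $a\mapsto u_sa$ for some $\sigma>0$. For a constant $h>1$ with $h^2\ge2\sigma$, and for $s\in\R$, put
$$T_{\xi,s}=\bigcup\{\delta T_*:\delta\in\G_\xi,\ |s(\delta)-s|\le h^2\},\qquad M_s=N_{T_{\xi,s}}.$$
These are periodic ladders. The group $\G_\xi$ permutes them, $uT_{\xi,s}=T_{\xi,s+\sigma}$, and a bounded interval of values of $s$ gives only finitely many of them. Let $\cT$ consist of all their translates, for all the chosen $\xi$, with the same $h$. It is admissible by Lemma~\ref{adm}.

There are values $s_\pm=s(\delta_\pm)$ with $h^2/2\le\pm(s_\pm-s)\le h^2$. The larger of the numbers $|x-s_\pm y|$ is at least $|x-sy|$ and at least $h^2|y|/2$. Hence there is a constant $C_1$, independent of $h$, $s$ and the chosen $\xi$, such that on $\hL$
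\begin{equation}\label{size}
C_1^{-1}h\,\|a\|_{p(s,h),v_\xi}\le M_s(a)\le C_1\bigl(|x-sy|+h^2|y|\bigr).
\end{equation}
We fix $h$ so large that also $h\ge2C_1^2e^{2D}$.

\smallskip
\emph{Step 2: two properties of a cusp.} First, if $T\in\cT$ is not of the form $T_{\xi,s}$, then
\begin{equation}\label{other}
N_T\ge2M_{s'}-2C_1h^2|y|\qquad\text{for some }s'\in\R.
\end{equation}
Indeed, by \eqref{size} and \eqref{norms} we have $N_T(a)\ge C_1^{-1}h\|a\|_{p,v_{\xi'}}$ for some $\xi'\ne\xi$ and $p\in B_{\xi'}$. Write $p=p(s',h')$, where $h'\le1$. By \eqref{norms}, \eqref{horo} and \eqref{rows},
$$\|a\|_{p,v_{\xi'}}\ge e^{-2D}h'\|a\|_{p,o}\ge e^{-2D}|x-s'y|.$$
So $N_T\ge2C_1|x-s'y|$, and \eqref{size} gives \eqref{other}.

Secondly, for $a\in\tL$:
\begin{equation}\label{window}
\text{if $M_{s_0}(a)\le M_s(a)$ for $|s-s_0|\le2\sigma$, then this holds for all $s$.}
\end{equation}
The path $s\mapsto u_s\bar a$ is an affine line, so $m\mapsto N_{u^mT}(a)$ is convex for every ladder $T$. In particular $M_s(a)$ is convex on each coset of $\sigma\Z$.

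We claim also that $M_{s'}(a)\le\max(M_s(a),M_{s''}(a))$ for $s<s'<s''$. Suppose that $\delta$ occurs in the definition of $T_{\xi,s'}$ but not in that of the other two ladders. Then $s+h^2<s(\delta)<s''-h^2$. So $u^m\delta$ occurs in $T_{\xi,s}$ for some $m<0$, and in $T_{\xi,s''}$ for some $m>0$. Convexity of $m\mapsto N_{u^m\delta T_*}(a)$ proves the claim.

Now suppose that \eqref{window} fails, say $M_s(a)<M_{s_0}(a)$ with $s>s_0+2\sigma$. By the claim and the hypothesis, $M_{s'}(a)=M_{s_0}(a)$ for all $s'\in[s_0,s_0+2\sigma]$. This interval contains two consecutive points of $s+\sigma\Z$. Convexity gives $M_s(a)\ge M_{s_0}(a)$, a contradiction.

\smallskip
\emph{Step 3: for $T_0\in\cT$, the subset $\{N_{T_0}=\Phi\}$ of $\tG$ is defined by finitely many of the inequalities $N_{T_0}\le N_T$.} Since $\hG/\G_Z$ is compact, it suffices to prove this near each point $a_0\in\hG$. For $a_0\in\tG$ it follows from admissibility. If $N_T(a_0)<N_{T_0}(a_0)$ for some $T$, then this one inequality excludes a neighbourhood of $a_0$.

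Let $a_0$ have rank one, with image $\xi\in\R P^1$. As $j(\G)$ is finitely generated, $\xi$ is an ordinary point, a conical limit point or a parabolic fixed point \cite{BM}. For $T$ in a finite set of representatives of $\cT$, \eqref{norms} and Lemma~\ref{structure}(ii) give
$$\bigl|\log N_{\gamma T}(a)-\log\|a\|_{j(\gamma)o,o}\bigr|\le C|j(\gamma)|+O(1).$$

Suppose that $\xi$ is ordinary, and choose $v$ with $a_0v\ne0$. For $a$ near $a_0$ the direction of $av$ stays away from the limit set, so $\log|av|_{j(\gamma)o}\ge|j(\gamma)|-O(1)$. Hence $N_{\gamma T}\to\infty$ uniformly near $a_0$ as $\gamma\to\infty$ in $\G/\G_Z$. All but finitely many of the inequalities hold there.

Suppose that $\xi$ is conical. Then $\log\|a_0\|_{j(\gamma)o,o}=-|j(\gamma)|+O(1)$ along a sequence with $|j(\gamma)|\to\infty$. So $N_{\gamma T}(a_0)\to0$, and a neighbourhood of $a_0$ is excluded.

Suppose that $\xi$ is parabolic. After a translation it is one of the chosen points, and $y=0$ at $a_0$. If $T_0$ is not of the form $T_{\xi,s}$, then $N_{T_0}(a_0)>M_{s'}(a_0)$ by \eqref{other}, and a neighbourhood is excluded. If $T_0=T_{\xi,s_0}$, consider the neighbourhood $2C_1h^2|y|<M_{s_0}$ of $a_0$. There the finitely many inequalities $M_{s_0}\le M_s$ with $|s-s_0|\le2\sigma$ imply all the others, by \eqref{window} and \eqref{other}.

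\smallskip
\emph{Step 4: the tiles are finite.} The set $\cT$ consists of finitely many orbits of ladders, each finite modulo $\G_Z$. So there are finitely many orbits of points $t$, and each $t$ lies in finitely many ladders. The tile $\cF_t$ is the closure of the interior of the union of the sets
$$Y_T=\{c_t=N_T=\Phi\},\qquad t\in T\in\cT,$$
since the rest of $\{\Phi=c_t\}$ lies locally in finitely many sets $W_{t,t'}$.

Only finitely many slabs of each ladder meet $S_t$. By Step~3, the closed set $Y_T\subset S_t$ is therefore defined in $S_t$ by finitely many comparisons of $c_t$ with other functions $c_{t'}$. Its boundary lies in the corresponding sets $W_{t,t'}$. Thus each tile is finite, and so is $\cF(\cT)$.
\end{proof}

\begin{proof}[Proof that {\rm(F)} is necessary]
Let $\cF$ be a fundamental domain which is a finite polyhedron. Choose finitely many linear forms, among them $\operatorname{Re}w$ and $\operatorname{Im}w$, whose zero sets contain $\partial\cF$. The components of the complement of these zero sets in $\tG$ have bounded argument. Semi-algebraic sets have finitely many components, so there are finitely many modulo $\G_Z$. The domain $\cF$ contains at most one from each $\G_Z$-orbit. Hence it is the closure of the union of finitely many components $A_1,\dots,A_l$.

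Call the sets $\gamma A_i$ \emph{cells}. The \emph{walls} of $\gamma A_i$ are the images under $\gamma$ of the kernels in $V$ of the chosen forms. The cells are disjoint, locally finite and freely permuted by $\G$. Two cells are \emph{adjacent} if their closures meet and they have a common wall. Let $Y$ be the union of the sets $\Cl A\cap\Cl A'$ over all non-adjacent pairs. It is closed and lies locally in finitely many geodesics, so it disconnects no connected open set.

\smallskip
\emph{Finite generation.} It follows that the adjacency graph is connected. So $\G$ is generated by the elements which take one of the $A_i$ to a cell adjacent to one of the $A_i$. These elements lie in finitely many cosets of stabilisers of walls. It suffices to show that the stabiliser of a wall $\nu^\perp$ is finitely generated.

If $\<\nu,\nu\><0$, the stabiliser preserves a pair of opposite points of $G$. If $\<\nu,\nu\>>0$, a negative definite plane in the three-dimensional space $\nu^\perp$ meets each of its images in at least a line. In both cases some compact subset of $G$ meets all its images, so the stabiliser is finite modulo $\G_Z$. If $\<\nu,\nu\>=0$, then $\nu$ has rank one. Modulo $\G_Z$ and up to finite index, the stabiliser is then a discrete subgroup of a product of two Borel subgroups of $\PSL(2,\R)$. Discrete subgroups of connected solvable Lie groups are finitely generated \cite[Chapter III]{Ra}.

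\smallskip
\emph{Absence of irrational screws.} Suppose that $\gamma\in\G$ is one. After conjugation it acts on the rows by
$$(x,y)\mapsto e^{i\theta}(x+\sigma y,\,y),\qquad\sigma\ne0,\quad\theta/\pi\notin\mathbb Q.$$
Define coordinates $(\varrho,\phi,s)\in\R_+\times\R^2$ on $\tG$ by
$$y=\varrho e^{i\phi},\qquad x=(s-i\varrho^{-2})y.$$
The volume element is a multiple of $\varrho\,d\varrho\,d\phi\,ds$. The group $\Delta=\<\gamma,\G_Z\>$ acts as a lattice of translations $(\theta_\delta,\sigma_\delta)$ of the $(\phi,s)$-plane. Put $U_\ve=\{\varrho<\ve\}$.

Modulo $\Delta$, only finitely many cells meet $U_1$. For those meeting $\{\varrho=1\}$ this follows from local finiteness. For those contained in $U_1$ it holds because $U_1/\Delta$ has finite volume. From now on we consider only these cells.

Let $\psi=\phi+\arg(s-i\varrho^{-2})$, a continuous branch of $\arg x$. Since $x=\bar w+z$ and $|z|<|w|$, the function $\psi+\al$ is bounded. So $\psi$ is bounded on each cell. Moreover
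\begin{equation}\label{drift}
|y/x|\le\varrho^2,\qquad|\psi\circ\delta-\psi-\theta_\delta|\le|\sigma_\delta|\varrho^2\quad(\delta\in\Delta).
\end{equation}
Let $\Psi(A)$ be the set of limit values of $\psi$ on the cell $A$ as $\varrho\to0$.

We claim that $\Psi(A)$ is finite. Otherwise we can choose $\psi_0\in\Psi(A)$ such that every wall of $A$ through $(e^{i\psi_0},0)$ contains the plane $y=0$. Choose a product of discs $U\subset V$ around this point which meets no other wall of $A$. The walls meeting $U$ are given by equations in $y$ alone. By \eqref{drift}, the cone $\R_+A$ contains a point over some $(x,y)\in U$.

Choose $\delta\in\Delta\setminus\{1\}$ with $\theta_\delta$ so small that $e^{it\theta_\delta}(x,y)$ stays in $U$ and off the walls for $0\le t\le1$. Shrinking $y$, we move inside $\R_+A$ to a point $a$ over $(x,\eta y)$. For small $\eta>0$ the path
$$e^{it\theta_\delta}(x+t\sigma_\delta\eta y,\ \eta y),\qquad0\le t\le1,$$
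also stays in $U$ and off the walls. Its lift joins $a$ to $\delta a$. Hence $\delta A=A$, which is impossible. This proves the claim.

For a representative $A$ of each $\Delta$-orbit and $a\in U_\ve\cap\Cl A$, let $\psi_A(a)$ be the point of $\Psi(A)$ nearest to $\psi(a)$. For small $\ve$ these functions are well defined and locally constant. Extend the definition by $\psi_{\delta A}(\delta a)=\psi_A(a)+\theta_\delta$. For every fixed cell $A$ the function $\psi_A$ takes finitely many values, and $\psi_A-\psi\to0$ as $\varrho\to0$ by \eqref{drift}. So for any fixed pair of cells, $\psi_A=\psi_{A'}$ on $U_\ve\cap\Cl A\cap\Cl A'$ once $\ve$ is small enough.

There are only finitely many adjacent pairs modulo $\Delta$. Indeed, no non-trivial power of $\gamma$ has a real eigenvalue, so none preserves a wall. Thus $A$ and $\gamma^mA'$ have a common wall for only finitely many $m$. For each such $m$, only finitely many $\G_Z$-translates of $\gamma^mA'$ touch $A$, because cells have bounded argument.

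Hence one $\ve$ serves for all adjacent pairs. The functions $\psi_A$ then combine to a locally constant function on the connected invariant set $U_\ve\setminus Y$. But a generator of $\G_Z$ changes this function by a non-zero multiple of $\pi$. This is a contradiction.
\end{proof}

A finitely generated group $\G$ of finite level is \emph{elementary} if $\G/\G_Z$ is virtually cyclic. It is \emph{doubly Fuchsian} if, in Lemma~\ref{structure}, $\rho$ also has finite kernel and discrete image.

\begin{thmD}
Let $\G$ be finitely generated, of finite level, and neither elementary nor doubly Fuchsian. The last two conditions hold whenever $\G$ has finite covolume. Then every orbit $\G b$ contains a periodic ladder, so $\G$ has a fundamental domain which is the projection of one polyhedron in $E_b$. This polyhedron can be chosen finite if and only if $\G$ contains no irrational screw.
\end{thmD}

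\begin{proof}
Suppose that the closed invariant set $\Xi=\hG\setminus\bigcup_{g\in\G b}S_g$ is non-empty. It is compact modulo $\G_Z$, and $\G/\G_Z$ is infinite, so it contains an ideal point $\eta$.

The ideal points with a given kernel, or with a given image, form a line in $\hG$. This line is the universal cover of the circle $\R P^1$ of images, respectively kernels, with deck group $Z$. It meets $S_b$ in an open interval of the form $(\kappa,\zeta\kappa)$, as one sees for $b=e$. Let $\G'$ be as in the proof of Lemma~\ref{structure}. On $\G'$, the map $\rho$ is not injective or its image is not discrete.

If $\rho$ is not injective on $\G'$, its kernel is mapped by $j$ to a non-elementary Fuchsian group, which has no finite orbit in $\R P^1$. The pre-image of this kernel in $\G$ preserves the line $\ell$ of ideal points with the same kernel as $\eta$. It permutes those components of $\ell\setminus\Xi$ which contain an interval $(\kappa,\zeta\kappa)$. Such components exist, are bounded, and are finite in number modulo $\G_Z$. Their end points give a finite invariant subset of $\R P^1$, a contradiction.

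If $\rho$ is injective on $\G'$, its image is non-discrete and not virtually solvable, hence dense in $\PSL(2,\R)$. So some $\rho(\gamma)$ is elliptic of infinite order. The element $j(\gamma)$ is hyperbolic or parabolic, and the images of the matrices $\gamma^m\eta$ converge to one of its fixed points $\xi$. By compactness modulo $\G_Z$, the set $\Xi$ meets the line $\ell$ of ideal points with image $\xi$. But $\gamma$ acts on the circle $\ell/\G_Z$ as an irrational rotation. So $\ell\subset\Xi$, although $\ell$ meets $S_b$.

Thus the slabs cover $\hG$. Finitely many $\G_Z$-orbits of them suffice, and these give a periodic ladder $T_*\subset\G b$. Now apply Theorems A and C.

It remains to treat the assertion on finite covolume. In that case $\G/\G_Z$ is infinite. As in \cite{GK}, send $a\in G$ to the fixed point of the contraction $a\circ f$ of $\HH$. This map is equivariant. The pre-image of the unit ball around $p$ contains $\{a:d(af(p),p)<1-C\}$, whose volume does not depend on $p$. So $j(\G')\backslash\HH$ does not contain infinitely many disjoint embedded unit balls, and $j(\G')$ is a lattice. In particular $\G$ is not elementary.

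Suppose that $\rho$ is injective and discrete on $\G'$. By Lemma~\ref{structure}(iii) there are no cusps. Then $f$ induces a homotopy equivalence between closed hyperbolic surfaces of equal area. This map is surjective and strictly decreases area, which is impossible.
\end{proof}

\section{Examples}\label{examples}

\noindent{\bf Bi-quotients.} In the situation of \cite{P2}, put $p=\operatorname{lcm}(p_1,p_2)$ and $T=\{(0,m\pi k/p,1):m\in\Z\}$. The slabs are $|\al-m\pi k/p|<\pi/2$, so $T$ is a ladder exactly when $p>k$. Its orbit gives the polytope of \cite{P2}. Theorems B and D also apply when $p\le k$ and when there is no elliptic fixed point, because a ladder need not lie on one geodesic.

\medskip
\noindent{\bf Closed manifolds.} By a theorem of B.~Klingler \cite{Kl}, every closed Lorentz manifold of constant negative curvature is complete, and so is a quotient of $\tG$ after scaling. By Theorem~B it is obtained from one compact polyhedron in the Minkowski space containing $E_b$ by identifications of the boundary. This includes the non-standard manifolds of \cite{Go,Sa}, and the manifolds of dimension $2m+1$ given by uniform lattices in $\mathrm U(m,1)$.

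\medskip
\noindent{\bf Free groups.} Every proper action of a finitely generated free group on $\PSL(2,\R)$ with $j$ convex co-compact satisfies (F). It therefore has a finite fundamental polyhedron, whether or not it has a crooked one.

In contrast, let $j$ be the holonomy of the thrice-punctured sphere. Let $\rho$ send its two parabolic generators to rotations about $o$ through angles $\theta_1,\theta_2$, and let $\G$ be the group of all lifts. These space forms are standard and all have the same finite volume. By Theorem~C, a finite fundamental polyhedron exists exactly when $\theta_1,\theta_2\in\pi\mathbb Q$. So existence and non-existence are both dense in this family.

\medskip
\noindent{\bf The exceptions in Theorem D.} Since $E_g\subset S_g$, one orbit of faces can suffice only if the slabs of $\G b$ cover $\tG$. This fails for the elementary group $\<\zeta^2\>$.

Next let $j,\rho$ be convex co-compact holonomies of the same marked oriented surface, chosen so that the action is proper (see \cite[\S2.2]{DGK}). Their actions on $\R P^1$ are conjugate by an orientation-preserving homeomorphism. Its graph is an invariant curve of ideal points in $\hG/Z$. This curve is homotopic to the curve of nilpotent matrices, which lifts to the circle $\al=\pi/2$. So it lifts to a closed curve in $\hG$.

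The lifts of group elements which preserve this closed curve form a group $\G_0$. By \eqref{quasi}, they change arguments by a uniformly bounded amount. For large $k$, no orbit of the doubly Fuchsian group $\G_0\times\<\zeta^k\>$ has slabs covering $\tG$. These groups have finite fundamental polyhedra by Theorem~C, but every polytope $P$ has several orbits of faces.

\end{document}
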